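\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\opt}{\mathrm{OPT}}

\title{Relax-or-Match: A Short Proof of a $(3/2-c)$-Approximation for\\ Weighted Completion Time on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit total weighted completion time on unrelated machines, for which Bansal, Srinivasan and Svensson obtained a $(3/2-c)$-approximation with $c\geq 10^{-7}$. Our main result is a short proof of their theorem, with a deterministic algorithm and $c=5\cdot 10^{-6}$. We compute two schedules and keep the cheaper one. First, the classical convex quadratic program already beats $3/2$ unless the jobs hardly wait in an optimal schedule. Second, if they hardly wait, Shmoys--Tardos rounding on a coarse geometric time grid beats $3/2$. The proof uses no semidefinite program, no negative correlation and no computer calculation.
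\end{abstract}

\section{Introduction}

In the unrelated machines model we are given a set $J$ of jobs and a set $M$ of machines. Job $j$ has weight $w_j\geq 0$ and takes time $p_{ij}\geq 0$ on machine $i$. A schedule runs each job on one machine without interruption, and each machine runs one job at a time. We wish to minimize the cost $\sum_{j} w_jC_j$, where $C_j$ is the time at which job $j$ finishes.

This problem is APX-hard~\cite{HSW98}. For many years the best ratio known was $3/2$, obtained through convex programming by Skutella~\cite{Skutella01} and by Sethuraman and Squillante~\cite{SS99}, and up to an additive $\epsilon$ through linear programming by Schulz and Skutella~\cite{SchulzS02}. Improving it was one of the ten open problems of Schuurman and Woeginger~\cite{SW99}. Bansal, Srinivasan and Svensson~\cite{BSS} reached $3/2-10^{-7}$ with a semidefinite relaxation and a new rounding scheme that creates strong negative correlation between jobs. The ratio was then lowered to $3/2-1/6000$ by Li~\cite{Li20}, to $1.488$ by Im and Shadloo~\cite{IS20}, to $1.45$ by Im and Li~\cite{IL23}, to $1.398$ by Harris~\cite{Harris24}, and to $1.387$ by Harris, Li, Raju and Valieva~\cite{HLRV26}. The original rounding scheme has also been improved~\cite{BQS24,Harris26}. Using that the weights do not depend on the machine, Li~\cite{Li25} gave a simpler iterative rounding. Its computer-assisted analysis yields $1.36+\epsilon$, which Tong and Xu~\cite{TX26} sharpened to $1.3168+\epsilon$.

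Each of these proofs of a ratio below $3/2$ has three parts: a semidefinite, time-indexed or configuration relaxation; a rounding scheme built to control the correlations between jobs on a machine; and an analysis that turns this control into a saving in cost.

\paragraph{Our Results:}
We prove the main theorem of~\cite{BSS} without any of these three parts.

\begin{theorem}\label{thm:main}
Total weighted completion time on unrelated machines can be approximated within a factor $3/2-c$ in deterministic polynomial time, where $c=5\cdot10^{-6}$.
\end{theorem}

Remark: Our aim is a simple proof, and the ratio is far from the best known. We bypass the rounding theorem of~\cite{BSS} and their bound on the gap of the semidefinite program, and do not reprove them.

\vspace{2mm}
Throughout the paper we fix an optimal schedule without idle time. In it, job $j$ starts at time $S_j$, runs for time $p_j$ and finishes at time $C_j=S_j+p_j$. We split its cost into \emph{processing} and \emph{waiting}:
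\[
\opt=P+W,\qquad\text{where}\quad P=\sum_{j\in J}w_jp_j\quad\text{and}\quad W=\sum_{j\in J}w_jS_j .
\]
The proof combines two algorithms: (i) one that loses a factor $3/2$ on $P$ and nothing on $W$, and (ii) one that loses less than $3/2$ on $P$ and a large constant factor on $W$. Neither needs to know $P$ or $W$.

\vspace{2mm}
\noindent{\bf The Convex Formulation:}
The first algorithm is that of~\cite{Skutella01,SS99}. If one refrains from bounding $P$ by $\opt$, their argument gives a schedule of cost at most $\frac32P+W$ (Lemma~\ref{lem:convex}). So only the instances in which $W$ is a tiny fraction of $\opt$ remain.

\vspace{2mm}
\noindent{\bf The Matching Algorithm:}
On those instances, most of the cost comes from jobs that start very early compared to their length. Take a geometric grid of time points with a large ratio $\rho$, and consider the jobs that finish on one machine between consecutive grid points $t/\rho$ and $t$, as in Figure~\ref{fig:blocks}. At most one of them, the \emph{head}, is already running at time $t/\rho$. The others, the \emph{body}, have all waited for more than $t/\rho$. So we can charge a completion time of $O(t)$ for a body job to $W$, and only the heads need care.

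Choosing at most one head for each machine and grid point is a bipartite matching problem. The rounding of Shmoys and Tardos~\cite{ST93} packs the bodies within the same matching. A head is then delayed only by the work at smaller grid points, and on average over the shifts of the grid this delay is $O(C_j/\log\rho)$. This leads to the following trade-off.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
  \node[left] at (-0.2,2.25) {\small optimal schedule};
  \draw (0,2) rectangle (0.6,2.5);
  \draw[fill=black!50] (0.6,2) rectangle (2.1,2.5);
  \draw[fill=black!15] (2.1,2) rectangle (2.4,2.5);
  \draw[fill=black!15] (2.4,2) rectangle (2.8,2.5);
  \draw (2.8,2) rectangle (7,2.5);
  \draw[dashed] (1,1.8) -- (1,2.7) node[above] {\small $t/\rho$};
  \draw[dashed] (3,1.8) -- (3,2.7) node[above] {\small $t$};
  \node[left] at (-0.2,0.65) {\small our block for $t$};
  \draw (0,0.4) rectangle (9,0.9);
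  \draw[fill=black!50] (0,0.4) rectangle (2.4,0.9);
  \draw[fill=black!15] (2.4,0.4) rectangle (4.6,0.9);
  \draw[fill=black!15] (4.6,0.4) rectangle (6,0.9);
  \draw[fill=black!15] (6,0.4) rectangle (6.9,0.9);
  \node[above] at (1.2,0.9) {\small head $\leq t$};
  \node[above] at (4.65,0.9) {\small body $<2t$};
  \draw[<->] (0,0.15) -- node[below] {\small $3t$} (9,0.15);
\end{tikzpicture}
\caption{Above, the head (dark) and the body (light) of grid point $t$ on one machine. Below, the time that the algorithm reserves for its own choice of head and body.}
\label{fig:blocks}
\end{figure}

\begin{theorem}\label{thm:tradeoff}
For every fixed integer $q\geq1$, a deterministic polynomial-time algorithm finds a schedule of cost at most
\[
P+\frac{6}{q}\,\bigl(P+2^qW\bigr).
\]
\end{theorem}

The ingredients are known. Geometric intervals together with Shmoys--Tardos rounding give the $16/3$-approximation of Hall, Schulz, Shmoys and Wein~\cite{HSSW97}, which is the closest relative of our second algorithm. Chakrabarti et al.~\cite{CPSSSW96} shift such a grid at random. That the obstacle at $3/2$ comes from jobs starting early compared to their length is used in~\cite{Li20,IS20}. Im and Li~\cite{IL23} group the jobs that cover a common point of a shifted grid, much like our heads, in order to correlate them negatively. What is new, as far as we know, is Theorem~\ref{thm:tradeoff} and the observation that it suffices. Earlier proofs must gain on the early jobs while keeping a ratio near $3/2$ on all other jobs \emph{in the same schedule}, and this is what calls for control of correlations. With two schedules, the second may lose any constant factor on the other jobs.

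\section{Preliminaries and Lower Bounds}\label{sec:prel}

A job with $p_{ij}=0$ for some $i$ can run on $i$ at time $0$ for free, so we discard such jobs. After scaling, the processing times are positive integers. (If $p_{ij}=\infty$ is allowed, omit the pair $(i,j)$ from all sums and programs below.) We use two standard facts.
\begin{itemize}
\item[(F1)] A linear or convex quadratic function with rational coefficients can be minimized exactly, in polynomial time, over a polytope given by rational linear constraints~\cite{KTK80}.
\item[(F2)] Given a fractional matching that fully covers one side of a bipartite graph with edge prices, one can find in polynomial time a matching that covers this side and has no larger price~\cite{Schrijver03}.
\end{itemize}

Let $\beta_{ij}=w_j/p_{ij}$. If job $k$ precedes job $j$ on machine $i$, this pair adds $w_jp_{ik}=p_{ij}p_{ik}\beta_{ij}$ to the cost. The Smith order~\cite{Smith56}, by non-increasing $\beta_{ij}$, minimizes this term for all pairs at once, giving it the value
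\[
d^{(i)}_{jk}=p_{ij}\,p_{ik}\min\{\beta_{ij},\beta_{ik}\}.
\]
Let $X=\{x\in\mathbb{R}_{\geq0}^{M\times J}:\sum_i x_{ij}=1\text{ for all }j\}$. An integral $x\in X$ assigns the jobs to machines, and the best schedule for this assignment has cost
\[
f(x)=\sum_{i\in M}\Bigl(\,\sum_{j\in J}w_jp_{ij}x_{ij}+\frac12\sum_{j,k\in J:\,j\neq k}d^{(i)}_{jk}x_{ij}x_{ik}\Bigr).
\]

Two lower bounds in~\cite{BSS} motivated the machinery there. They are not needed for our proof, but they show why we use two algorithms.

\vspace{2mm}
\noindent{\bf The integrality gap:}
Take $k$ unit jobs confined to one machine and a job of length $k^2$ that may use any of $k$ other machines, all of weight $1$. The convex relaxation of~\cite{Skutella01} underestimates $\opt$ here by a factor tending to $3/2$. However, we never use a convex program as a lower bound on $\opt$. On this instance $W/\opt$ tends to $1/3$, so the guarantee $\frac32P+W$ is about $\frac43\opt$.

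\vspace{2mm}
\noindent{\bf The limit of independent rounding:}
Spread $m$ jobs of unit length and weight evenly over $m$ machines. Rounding the jobs independently loses a factor tending to $3/2$. Here $W=0$, which is the best case for Theorem~\ref{thm:tradeoff}.

\section{Convex Relaxation}\label{sec:convex}

The argument in this section is due to~\cite{Skutella01,SS99}. We only keep $P$ and $W$ apart in its conclusion.

\begin{lemma}\label{lem:convex}
A schedule of cost at most $\frac32P+W$ can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
Add to $f$ the missing terms with $j=k$. As $d^{(i)}_{jj}=w_jp_{ij}$, this gives
\[
F(x)=f(x)+\frac12\sum_{i\in M}\sum_{j\in J}w_jp_{ij}x_{ij}^2\;\geq\; f(x).
\]
The function $F$ is convex, because for every machine $i$ and every real vector $x$,
\[
\sum_{j,k\in J}d^{(i)}_{jk}x_{ij}x_{ik}=\int_0^\infty\Bigl(\sum_{j:\,\beta_{ij}>s}p_{ij}x_{ij}\Bigr)^2ds\;\geq\;0 .
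\]
By (F1) we can find a minimizer $x$ of $F$ over $X$. If $x^*$ is the assignment of the optimal schedule, then
\[
f(x)\leq F(x)\leq F(x^*)=\opt+\tfrac12P=\tfrac32P+W .
\]
When the other variables are fixed, $f$ is affine in the variables $(x_{ij})_{i\in M}$ of one job $j$. So we can move $j$ entirely to some machine without increasing $f$. Doing this for each job in turn makes $x$ integral.
\end{proof}

\section{Bipartite Assignment with Bounded Overflow}\label{sec:assign}

Suppose that the jobs are to be placed in bins. Bin $b$ has a capacity $u_b>0$ and accepts some of the jobs. A job $j$ that it accepts has a size $s_{bj}\in(0,u_b]$ and a price $\pi_{bj}$ there. The \emph{load} of a bin is the total size of its jobs. Consider the following linear program, with a variable $y_{bj}$ whenever $b$ accepts $j$:
\begin{equation}\label{lp}\tag{LP}
\min\ \sum_{b,j}\pi_{bj}y_{bj}\quad\text{subject to}\quad
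\sum_b y_{bj}=1\ \ \forall j,\qquad \sum_j s_{bj}y_{bj}\leq u_b\ \ \forall b,\qquad y\geq0 .
\end{equation}
The next lemma is the rounding of Shmoys and Tardos~\cite{ST93}. We include its proof, as we need the load bound to be strict.

\begin{lemma}\label{lem:st}
From a feasible solution $y$ of~\eqref{lp}, one can compute in polynomial time an assignment of each job to a bin accepting it, such that the total price is at most that of $y$ and each bin $b$ has load strictly less than $2u_b$.
\end{lemma}

\begin{proof}
\emph{Algorithm.} For each bin $b$, list the jobs with $y_{bj}>0$ by non-increasing size. Pour the amounts $y_{bj}$, in this order, into $k_b=\lceil\sum_j y_{bj}\rceil$ slots that hold one unit each. Fill each slot before starting the next, splitting a job between two slots when necessary. Join each job $j$, by an edge of price $\pi_{bj}$, to the slots of $b$ that received a positive amount of it. The amounts form a fractional matching that covers every job and has the same price as $y$. Use (F2) to match every job to a slot at no larger price, and put each job in the bin of its slot.

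\emph{Analysis.} A bin without slots stays empty. For any other bin $b$, let $\lambda_h>0$ be the sum of amount times size over the contents of slot $h$, so that $\lambda_1+\dots+\lambda_{k_b}\leq u_b$. A job matched to slot $1$ has size at most $u_b$. A job matched to slot $h+1$ is no larger than any job poured into slot $h$. As slot $h$ is full, its size is therefore at most $\lambda_h$. Hence the load of $b$ is at most
\[
u_b+\lambda_1+\dots+\lambda_{k_b-1}\leq 2u_b-\lambda_{k_b}<2u_b. \qedhere
\]
\end{proof}

\section{Building the Schedule}\label{sec:alg}

In this section we prove Theorem~\ref{thm:tradeoff}, and then deduce Theorem~\ref{thm:main}.

\subsection{Description of Algorithm}

Let $\rho=2^q$, and let $H=\sum_{i,j}p_{ij}$, which bounds every $C_j$. For each shift $r\in\{0,\dots,q-1\}$ define the grid
\[
T_r=\bigl\{2^\ell:\ 0\leq\ell\leq\lceil\log_2H\rceil+q,\ \ \ell\equiv r\!\!\pmod q\bigr\}.
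\]
These grids are disjoint and have polynomial size, and each contains a point that is at least $H$. For every $r$ we carry out the steps below, and we return the cheapest of the $q$ schedules obtained.

\begin{enumerate}
\item {\bf Blocks.} On each machine, reserve for each $t\in T_r$ the time block $[a(t),a(t)+3t)$, where
\[
a(t)=3\sum_{t'\in T_r:\,t'<t}t' .
\]
Thus the blocks follow one another without overlap.

\item {\bf Bins.} For each machine $i$ and each $t\in T_r$, create a head bin and a body bin. Both have capacity $t$ and accept the jobs $j$ with $p_{ij}\leq t$. The sizes and prices are as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & size of $j$ & price of $j$\\ \hline
head bin of $(i,t)$ & $t$ & $w_j\,(a(t)+p_{ij})$\\
body bin of $(i,t)$ & $p_{ij}$ & $w_j\,(a(t)+3t)$
\end{tabular}
\end{center}

\item {\bf Rounding.} Solve~\eqref{lp} for these bins (Lemma~\ref{lem:price} shows that it is feasible), and round an optimal solution by Lemma~\ref{lem:st}. On machine $i$, starting at time $a(t)$, run the contents of the head bin of $(i,t)$ and then those of its body bin, in any order.
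\end{enumerate}

\subsection{Analysis}

Let $Z_r$ be the optimal value of~\eqref{lp} for shift $r$. We first bound the cost of the schedule by $Z_r$, then bound $Z_r$ using the optimal schedule, and finally average over $r$.

\subsubsection{Upper bound on the cost of the schedule}

\begin{observation}\label{obs:cost}
The schedule for shift $r$ is feasible and has cost at most $Z_r$.
\end{observation}

\begin{proof}
By Lemma~\ref{lem:st}, both bins of $(i,t)$ have load less than $2t$. So the head bin holds at most one job, which takes time at most $t$, and the body takes time less than $2t$. Together they fit in their block. A head job $j$ finishes at time $a(t)+p_{ij}$, and a body job finishes by time $a(t)+3t$. Thus every job costs at most its price, and the prices sum to at most $Z_r$.
\end{proof}

\subsubsection{Upper bound on the value of the linear program}

Recall that $S_j$, $p_j$ and $C_j$ refer to the optimal schedule. Let $D_j=p_j+\rho S_j$, and note that $D_j\geq C_j$.

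\begin{lemma}\label{lem:price}
For every shift $r$, the program~\eqref{lp} is feasible and
\[
Z_r\leq\sum_{j\in J}w_j\Bigl(p_j+3\sum_{t\in T_r:\,t<D_j}t\Bigr).
\]
\end{lemma}

\begin{proof}
Consider a job $j$, and let $i$ be its machine in the optimal schedule. Let $t_j$ be the smallest point of $T_r$ with $t_j\geq C_j$. Then $t_j/\rho<C_j$, since $t_j/\rho$ is either the previous point of $T_r$ or less than $1$. Put $j$ in the head bin of $(i,t_j)$ if $S_j\leq t_j/\rho$, and in the body bin of $(i,t_j)$ otherwise. The bin accepts $j$, as $p_j\leq C_j\leq t_j$.

This assignment respects the capacities. A job $j$ in the head bin of $(i,t)$ has $t/\rho\in[S_j,C_j)$. These intervals are disjoint for the jobs of machine $i$, so there is at most one such job. The jobs in the body bin of $(i,t)$ all finish on machine $i$ by time $t$, so their total size is at most $t$.

It remains to bound the price of each job $j$ by its term in the lemma. In a head bin, the price is $w_j(p_j+3\sum_{t\in T_r:\,t<t_j}t)$, and each $t$ in this sum satisfies $t<C_j\leq D_j$. In a body bin, the price is $3w_j\sum_{t\in T_r:\,t\leq t_j}t$, and each $t$ in this sum satisfies $t\leq t_j<\rho S_j\leq D_j$.
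\end{proof}

\subsubsection{Bounding the approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
The grids $T_r$ are disjoint sets of powers of two, and the powers of two below $D_j$ sum to less than $2D_j$. By Observation~\ref{obs:cost} and Lemma~\ref{lem:price}, the cheapest of the $q$ schedules therefore costs at most
\[
\frac1q\sum_{r=0}^{q-1}Z_r\;\leq\;\sum_{j\in J}w_j\Bigl(p_j+\frac{6D_j}{q}\Bigr)\;=\;P+\frac6q\,\bigl(P+2^qW\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Return the cheaper of the schedules given by Lemma~\ref{lem:convex} and by Theorem~\ref{thm:tradeoff} with $q=14$.
\begin{description}
\item[Case $W\geq10^{-5}\,\opt$:] The first schedule costs at most
\[
\tfrac32P+W=\tfrac32\opt-\tfrac12W\leq\bigl(\tfrac32-5\cdot10^{-6}\bigr)\opt .
\]
\item[Case $W<10^{-5}\,\opt$:] As $6\cdot2^{14}/14<7022$, the second schedule costs at most
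\[
\tfrac{10}{7}P+7022\,W\leq\bigl(\tfrac{10}{7}+0.07022\bigr)\opt\leq1.499\,\opt .
\]
\end{description}
In both cases the cost is at most $(3/2-5\cdot10^{-6})\,\opt$.
\end{proof}

Remark: Two further features of~\cite{BSS} carry over. First, the weights may depend on the machine: replace $w_j$ by $w_{ij}$ wherever job $j$ is placed on machine $i$. Second, the guarantee holds against the configuration LP, whose integrality gap was conjectured in~\cite{SW13} to be below $3/2$. A solution of that LP gives each machine a distribution over single-machine schedules, with every job covered with total probability $1$. Let $P$ and $W$ be its expected processing and waiting costs. Since $F$ is a sum of convex functions, one for each machine, its value at the marginals is at most $\frac32P+W$, so Lemma~\ref{lem:convex} still holds. The proof of Lemma~\ref{lem:price} fills the bins of a machine using only that machine's schedule. Taking expectations therefore gives a feasible solution of~\eqref{lp} for every shift, and the prices of these solutions average to at most $P+\frac6q(P+2^qW)$. So Theorem~\ref{thm:tradeoff} still holds as well.

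\end{document}
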